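\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
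\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Plectic Heegner classes via completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fornea's theorems on plectic Heegner classes: the classes exist, they come from a plectic Abel--Jacobi map, and they recover both mock plectic invariants and plectic Heegner points. We obtain them by applying one homomorphism, defined on the completed homology of a tower of Shimura curves, to the Kummer classes of CM points. This homomorphism is the unique primitive of an explicit cocycle on a compact group. The argument uses no Hida theory and computes no $\mathcal{L}$-invariant. It also removes the hypotheses previously imposed on $p$, on the residual representation, on the split part of the conductor, and on the auxiliary place.
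\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Plectic Heegner classes were introduced by Fornea \cite{Fo}, who developed a suggestion of Darmon using methods of Bertolini--Darmon \cite{BD07} and Mok \cite{Mok}. They refine both the plectic Heegner points of \cite{FG1} and the mock plectic invariants of \cite{DF}, \cite{FG3}. In \cite{Fo} they are defined by integrating against measures valued in the points of a Hida tower, and descending the result by a control theorem in Galois cohomology. The comparison with the older invariants then moves along Bruhat--Tits trees. It requires Hecke operators at $p$ on spaces of measures, the \'etaleness of a Hida Hecke algebra, and a Greenberg--Stevens formula.

This article replaces those steps by one statement: on the part of completed cohomology cut out by the elliptic curve, the \emph{compact} group $\PGL_2(\OO_\p)$ has no cohomology in degrees $0$ and $1$. Vanishing in degree $1$ produces the classes, and vanishing in degree $0$ gives their properties.

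Section \ref{intro: classes} states the results. Section \ref{intro: overview} outlines the construction and says where its ingredients come from.

\subsection{Plectic Heegner classes}\label{intro: classes}
We keep the setting of \cite[Section 1.1]{Fo}. Thus $p$ is a prime, $E/F$ is a quadratic CM extension of a totally real field, and $A_{/F}$ is a modular elliptic curve of conductor $\ff_A=\n^+\n^-$, where the primes dividing $\n^+$ split in $E$ and those dividing $\n^-$ are inert. Write $\Sigma^-$, $\Sigma_p$, $\Sigma_\infty$ for the sets of places of $F$ dividing $\n^-$, $p$, $\infty$. Fix an \emph{incoherent} set, that is, a subset $\cS\subseteq\Sigma^-\cap\Sigma_p$ such that $(\Sigma^-\cup\Sigma_\infty)\setminus\cS$ has odd cardinality.

\begin{assumption}\label{assumption}
The ideal $\n^-$ is square-free, and $A$ has no complex multiplication over $\overline F$.
\end{assumption}

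This is our only hypothesis. Its second part is automatic if $\cS\neq\emptyset$. It also follows from the standing hypothesis of \cite{Fo} that $p\ge5$ and the image of Galois on $A[p]$ contains $\mathrm{SL}_2(\mathbb{F}_p)$.

Choose $w\in(\Sigma^-\cup\Sigma_\infty)\setminus\cS$ and put $S=\cS\cup\{w\}$. Let $B/F$ be the quaternion algebra ramified exactly at $(\Sigma^-\cup\Sigma_\infty)\setminus S$, and put $G=B^\times/F^\times$, $T=E^\times/F^\times$. Fix an ideal $\fc$ prime to $\ff_A$, an Eichler order $R\subset B$ of level $\n^+$, and an embedding $\psi\colon E\to B$ with $\psi^{-1}(R)=\OO_\fc:=\OO_F+\fc\OO_E$. Let $L_\fc/E$ be the class field with group $\cG_\fc=T(F)\backslash T(\A^\infty)/\widehat\OO_\fc^\times$, and let $\chi\colon\cG_\fc\to\overline\Q^\times$ be a character. We abbreviate
\[
V=V_p(A),\qquad \cA_v=\HH^1_f(E_v,V),\qquad \cA_\cS=\bigotimes_{\p\in\cS}\cA_\p .
\]
Scalars are tacitly extended to contain the values of $\chi$.

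\begin{thmx}\label{thmA}
Formula \eqref{def: kappa} below defines a plectic Heegner class
\[
\kappa^\chi_{A,\cS}\ \in\ \cA_\cS\otimes_{\Q_p}\HH^1(L_\fc,V)^\chi ,
\]
which does not depend on the auxiliary place $w$.
\end{thmx}

Whenever the class of \cite{Fo} is defined, it is equal to this one (Proposition \ref{same class}).

\subsubsection{Relation to mock plectic invariants.}
For $v\in\Sigma^-$ let $\sigma_v$ generate $\Gal(E_v/F_v)$, and let $\varepsilon_v$ be $+1$ or $-1$ according as the multiplicative reduction of $A_{/F_v}$ is split or not.

\begin{thmx}\label{thmB}
If $F=\Q$ and $\cS=\{p\}$, then $(1-\varepsilon_p\sigma_p)\,\kappa^\chi_{A,\cS}$ is the mock plectic invariant $\mathcal{Q}^\chi_{A,\cS}$.
\end{thmx}

\subsubsection{Relation to plectic Heegner points.}
An embedding $L_\fc\hookrightarrow E_w$ gives a localization map $\mathrm{loc}_w$ on $\HH^1(L_\fc,V)$.

\begin{thmx}\label{thmC}
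If $w\in\Sigma_p$, then $\mathrm{loc}_w(\kappa^\chi_{A,\cS})$ lies in $\cA_\cS\otimes\HH^1_f(E_w,V)$ and equals the plectic Heegner point $\mathrm{P}^\chi_{A,S}$.
\end{thmx}

\begin{remark}
As in \cite{Fo}, the objects being compared are formed from the same modular parametrization and the same CM data, and each is a sum over $\cG_\fc$ with weights $\chi^{-1}$. In \cite{Fo}, both comparisons assume further conditions on $\n^+$. The second also assumes that $\mu_p\not\subset F_w$ and that the Tate parameter at $w$ is not a $p$-th power.
\end{remark}

\subsection{Overview of the construction}\label{intro: overview}
Let $K=\prod_vK_v\subset G(\A^\infty)$ be the image of $\widehat R^\times$. For $v\in S$ choose a fixed point $z_v\in\PP(E_v)\setminus\PP(F_v)$ of $\psi(T)$, with $z_w$ as in (S1) below.

Let $H$ be the inverse limit of the Tate modules of the Jacobians of the Shimura curves with arbitrary level at $\cS$. Let $W$ be the space of continuous Galois-equivariant homomorphisms $H\to V$. The modular parametrization of $A$ gives a map $j$ from continuous functions on $\PP(F_\cS)=\prod_{\p\in\cS}\PP(F_\p)$ to $W$. We show that exactly one $\omega_A\in\cA_\cS\otimes W$ satisfies
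\[
\prod_{\p\in\cS}(k_\p-1)\cdot\omega_A=j\bigg(t\mapsto\bigotimes_{\p\in\cS}u_\p\Big(\frac{t_\p-k_\p z_\p}{t_\p-z_\p}\Big)\bigg)\qquad\forall\ k\in K_\cS,
\]
where $u_\p\colon E_\p^\times\to\cA_\p$ comes from Tate's uniformization. We then apply $\omega_A$ to Kummer classes of CM points.

\subsubsection{Plectic Abel--Jacobi map.}
The stabilizer of $z_S=(z_v)_{v\in S}$ in $G(F)$ is $\psi(T(F))$. So $h\mapsto[z_S,h]$ identifies the set of CM points of the mock Shimura variety of \cite[Section 1.3]{Fo} with
\[
\mathrm{CM}_E=\psi(T(F))\backslash G(\A^{S,\infty})/K^S .
\]
Let ${}^wE_{\mathrm{ab}}$ be the largest abelian extension of $E$ in which $w$ splits completely.

\begin{thmx}\label{thmD}
The vector $\omega_A$ defines a plectic Abel--Jacobi map
\[
\varphi_A\colon\mathrm{CM}_E\longrightarrow\cA_\cS\otimes_{\Q_p}\HH^1({}^wE_{\mathrm{ab}},V)
\]
with the following properties.
\begin{enumerate}
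\item $T_\fl\varphi_A=a_\fl(A)\varphi_A$ for every prime $\fl\nmid\ff_A$.
\item $\varphi_A(h)^{\rec_E(a)}=\varphi_A(\psi(a)^Sh)$ for every finite idele $a$ of $E$.
\item $\varphi_A(h)$ comes from a unique element of $\cA_\cS\otimes\HH^1(L_h,V)$, where $L_h/E$ is the class field with group $T(F)\backslash T(\A^\infty)/\psi^{-1}(hKh^{-1})$.
\end{enumerate}
\end{thmx}

\subsubsection{Earlier work.}
Theorems \ref{thmA}--\ref{thmD} are, under additional hypotheses, the four main theorems of \cite{Fo}. The arithmetic reason behind them is the same there and here: $A$ does not occur at any level prime to a place of $\cS$. The map $j$ is the measure of \cite{DF}, \cite{FG3}, and the idea of characterizing a plectic object as a unique lift is taken from \cite{FG1}. Completed cohomology is due to Emerton \cite{Em}. For modular curves, Breuil \cite{Br} found extensions of the trivial representation by the Steinberg representation inside it, and $\omega_A$ is modelled on a torus-invariant vector of such an extension. Kummer classes of CM points in a tower go back to Howard \cite{Ho}. Lemma \ref{separation} is a variation on Ramakrishna's stable conditions \cite{Ram}; see also \cite[Section 2]{WW}.

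No result of \cite{Fo} enters the proofs of the four theorems. The constructions of that article appear only in Section \ref{sec: same}, where we check that they give the same classes. The intermediate comparison theorem of \cite[Section 5]{Fo} also covers zero-cycles spread over several vertices of a tree, and this is where $\mathcal L$-invariants arise. We do not need that case and do not treat it.

\section{Preliminaries}

Subscripts on adelic objects select places, and superscripts omit them. For finite $v\in S$ we identify $G_v=\PGL_2(F_v)$ in such a way that $K_v=\PGL_2(\OO_v)$. As $v$ is inert and prime to $\fc$, we have $\psi(T_v)\subset K_v$ and $z_v\in\OO_{E_v}$. For $v\in\Sigma^-\cap\Sigma_p$, Tate's uniformization followed by the Kummer map is a continuous homomorphism
\begin{equation}\label{tate}
u_v\colon E_v^\times\longrightarrow\cA_v,\qquad\text{with}\qquad u_v(\bar y)=\varepsilon_v\sigma_v\,u_v(y).
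\end{equation}
By Serre's theorem \cite[Chapter IV]{Se}, the image of $\Gal_F$ in $\GL(T_pA)$ is open. In particular it spans $\End(V)$ and is not solvable.

\subsection{Shimura curves}\label{sec: curves}
For a compact open subgroup $U\subset G_\cS$, let $X_U$ be the smooth projective Shimura curve over $F$, taken modulo the center, with ramification set $(\Sigma^-\cup\Sigma_\infty)\setminus\cS$, level $U$ at $\cS$, and Eichler level $\n^+$ elsewhere. Let $J_U=\mathrm{Pic}^0(X_U)$. The tower $(X_U)_U$ does not depend on $w$. It carries a right action of $G_\cS$ and commuting Hecke correspondences $T_\fl$ for $\fl\nmid\ff_A$, all defined over $F$. For a field $L\supseteq F$ put $X(L)=\varprojlim_UX_U(L)$. We use the following standard facts (see \cite{Ca}, \cite[Section 1]{Ne}, \cite[Chapter 3]{YZZ}).

\begin{itemize}
\item[(S1)] \emph{Uniformization.} There is a continuous map
\[
G(F)\backslash\big(G_w\times G(\A^{w,\infty})\big)/K^S\longrightarrow X(E_w),\qquad g\mapsto[g],
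\]
compatible with $G_\cS$ and the $T_\fl$. For Archimedean $w$, the point $[g]$ is $(g_wz_w,g^w)$ in the complex uniformization. For finite $w$, it is $(g_wz_w,\,\ord_w\det g_w \bmod 2,\,g^w)$ in the \v{C}erednik--Drinfeld uniformization. Fix ${}^wE_{\mathrm{ab}}\hookrightarrow E_w$. For the appropriate fixed point $z_w$ and all $b\in G(\A^{w,\infty})$, we have
\[
[b]\in X({}^wE_{\mathrm{ab}}),\qquad [b]^{\rec_E(a)}=[\psi(a)^wb].
\]
\item[(S2)] \emph{Fields of definition.} The geometric components of $X_U$, its cusps, and its CM points (for any CM extension of $F$) are defined over $F''=(F^{\mathrm{ab}})^{\mathrm{ab}}$. The correspondence $T_\fl$ has degree $\mathrm N\fl+1$ and permutes the components through a permutation of order at most two.
\item[(S3)] \emph{Eichler--Shimura relation.} For $\fl\nmid p\ff_A$, the module $T_pJ_U$ is unramified at $\fl$, and $T_\fl=\mathrm{Frob}_\fl+\mathrm N\fl\cdot\mathrm{Frob}_\fl^{-1}$ on it.
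\item[(S4)] \emph{Good reduction.} If $\p\in\cS$ and $U\supseteq K_\p$, then $J_U$ has good reduction at $\p$.
\end{itemize}
We call $x_0=[1]\in X(E^{\mathrm{ab}})$ the base point. When $w$ is changed, the order $R$, the embedding $\psi$ and the identifications in (S1) are chosen so that the base point stays the same.

\subsection{Completed homology}\label{sec: homology}
Using push-forward maps, put
\[
H=\varprojlim_UT_pJ_U,\qquad W^\circ=\Hom^{\mathrm{ct}}_{\Gal_F}(H,T_pA),\qquad W=W^\circ[1/p].
\]
Then $W$ is a Banach space with unit ball $W^\circ$, and $G_\cS$ acts on it isometrically by $(g\omega)(y)=\omega(yg)$. The reduction modulo $p^n$ of any $\omega\in W^\circ$ is induced by a Galois-equivariant map $\omega_n\colon J_U[p^n]\to A[p^n]$ for small $U$, which is unique up to shrinking $U$.

\subsubsection{The Kummer pairing.}
Fix a prime $\fl_0\nmid p\ff_A$ and put
\[
\theta=T_{\fl_0}^2-(\mathrm N\fl_0+1)^2,\qquad \theta_A=a_{\fl_0}(A)^2-(\mathrm N\fl_0+1)^2 .
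\]
Hasse's bound gives $\theta_A\neq0$. Let $x=(x_U)_U\in X(L)$. By (S2), the divisor $\theta x_U$ has degree zero on every component, so it has a Kummer class in $\HH^1(L,J_U[p^n])$. For $\omega\in W^\circ$, the images of these classes under the maps $\omega_n$ form an element of $\varprojlim_n\HH^1(L,A[p^n])=\HH^1(L,T_pA)$. Dividing by $\theta_A$ and extending linearly, we get
\[
\langle\ ,\ \rangle\colon W\times X(L)\longrightarrow\HH^1(L,V).
\]
This pairing is linear and bounded in $\omega$. It commutes with $F$-embeddings of fields, and in particular with Galois conjugation and localization. Functoriality of Kummer maps gives
\begin{equation}\label{pairing}
\langle g\omega,x\rangle=\langle\omega,xg\rangle\quad(g\in G_\cS),\qquad
\langle\omega\circ T_\fl,x\rangle=\sum_i\langle\omega,x_i\rangle,
\end{equation}
the latter whenever $T_\fl x=\sum_ix_i$ with $x_i\in X(L)$. If $L$ is a finite extension of $\Q_p$, the pairing is also continuous in $x$, because $p^nJ_U(L)$ is open in $J_U(L)$.

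\subsubsection{The modular measure.}
Let $\cU_\circ=\prod_{\p\in\cS}(\PP(F_\p)\setminus\OO_\p)$, with stabilizer the Iwahori subgroup $I=\prod_\p I_\p\subset K_\cS$. Fix a modular parametrization $\phi\colon J_I\to A$, viewed as an element of $W^\circ$. It satisfies $\phi\circ T_\fl=a_\fl(A)\phi$ for $\fl\nmid\ff_A$. For $\p\in\cS$, it has Atkin--Lehner eigenvalue $-\varepsilon_\p$, and $\sum_{k\in K_\p/I_\p}k\phi=0$ because $A$ is new at $\p$. These are the two harmonicity relations on the tree at $\p$ (compare \cite[Section 2.2]{FG3}). They say that
\begin{equation}\label{def: j}
j(\one_{g\cU_\circ})=\varepsilon(g)\cdot g\phi,\qquad \varepsilon(g)=\prod_{\p\in\cS}\varepsilon_\p^{\ord_\p\det g_\p}\qquad(g\in G_\cS)
\end{equation}
defines a $W^\circ$-valued measure of total mass zero in each variable. Integration gives a bounded $K_\cS$-equivariant map
\[
j\colon\mathcal C(\PP(F_\cS),\Q_p)\longrightarrow W,
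\]
which kills every function that is independent of one of the variables. We use the same letters for $j$ and $\langle\ ,\ \rangle$ after tensoring with $\cA_\cS$.

For $x\in X(L)$ define a measure by $\mu_x(\cU)=\langle j(\one_\cU),x\rangle$. Concretely, $\mu_x(g\cU_\circ)$ is $\varepsilon(g)$ times the Kummer class of the image of $xg$ in $A(L)\otimes\Q$. Since the pairing is bounded,
\begin{equation}\label{integral}
\langle j(f),x\rangle=\int_{\PP(F_\cS)}f\,\mathrm d\mu_x\qquad\text{for all continuous }f.
\end{equation}

\subsection{Negligible Galois modules}
Let $\Lambda=\Z_p[[\Gal_F]]$. Finite Galois modules are assumed to have $p$-power order.

\begin{definition}
A collection of $\Lambda$-modules is \emph{negligible} if all its members are killed by a single $\lambda\in\Lambda$ that acts on $V$ as a non-zero scalar.
\end{definition}

Negligibility passes to subquotients and to direct limits. Multiplying the elements $\lambda$ shows that it also passes to finite unions of collections, and to extensions of bounded length.

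For $v\in\Sigma_p$, a finite Galois module is \emph{flat at $v$} if it extends to a finite flat group scheme over $\OO_v$. This property is preserved by direct sums and subquotients \cite[Section 2.1]{Ray}. If $A[p^n]$ is flat at $v$ for every $n$, then $A[p^\infty]$ extends to a $p$-divisible group over $\OO_v$ \cite[Proposition 2.3.1]{Ray}, and so $A$ has good reduction at $v$ \cite[Corollaire 5.10]{Gr}.

\begin{lemma}\label{separation}
The following collections are negligible:
\begin{enumerate}
\item the finite modules on which $\Gal_{F''}$ acts trivially;
\item for a given $v\in\Sigma^-\cap\Sigma_p$, the finite modules that are flat at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be either collection. It is stable under finite direct sums and subquotients. It omits $A[p^n]$ for some $n$: in case (1) because the Galois image is not solvable, and in case (2) because $A$ has bad reduction at $v$.

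Suppose that the two-sided ideal $\mathfrak a=\bigcap_{M\in\mathcal C}\Ann_\Lambda(M)$ kills $A[p^n]$. The ideals $\Ann(M)$ are closed and stable under finite intersections, while $\Ann(A[p^n])$ is open. By compactness, $\Ann(M)\subseteq\Ann(A[p^n])$ for some $M\in\mathcal C$. Then $A[p^n]$ is a quotient of $(\Lambda/\Ann M)^2$, and $\Lambda/\Ann M$ embeds in a finite direct sum of copies of $M$. Hence $A[p^n]\in\mathcal C$, a contradiction.

So the image of $\mathfrak a[1/p]$ in $\End(V)$ is a non-zero two-sided ideal, and therefore contains the identity.
\end{proof}

Let $\lambda\mapsto\lambda^*$ be the anti-involution of $\Lambda$ given on $\Gal_F$ by $\sigma^*=\chi_{\mathrm{cyc}}(\sigma)\sigma^{-1}$.

\begin{lemma}\label{central}
Every negligible collection is killed by some $\zeta=\zeta^*\in\Lambda$ that acts on $V$ as a non-zero scalar, and on each $T_pJ_U$ as a $\Z_p$-linear combination of the $T_\fl$. In particular, $\zeta$ commutes with $\Gal_F$ on $H$.
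\end{lemma}

\begin{proof}
By (S3) and Chebotarev's theorem, $\xi+\xi^*$ acts on $T_pJ_U$ through the $\Z_p$-span of the $T_\fl$ for every $\xi\in\Lambda$. Let $\lambda$ be as in the definition, and take $\xi=\lambda^*\lambda$ and $\zeta=\xi+\xi^*=2\lambda^*\lambda$. On $V$, the element $\lambda^*$ is adjoint to $\lambda$ for the Weil pairing, so it acts as the same non-zero scalar.
\end{proof}

\section{Construction}

\subsection{Vanishing of cohomology}
Fix $\p\in\cS$. For a curve $Y_{/F}$ and $n\geq1$ write $h^i(Y)=\HH^i_{\text{\'et}}(Y_{\overline F},\mu_{p^n})$, and put
\[
M_n=\Hom^{\mathrm{ct}}(H,\mu_{p^n})=\varinjlim_Uh^1(X_U).
\]
An element $\lambda\in\Lambda$ acts on $M_n$ by $f\mapsto f\circ\lambda^*$.

\begin{lemma}\label{geometry}
The modules $\HH^i(K_\p,M_n)$, for $i\in\{0,1\}$ and $n\ge1$, form a negligible collection.
\end{lemma}

\begin{proof}
Let $U=U_\p U^\p$ with $U_\p$ normal in $K_\p$, and put $\Delta=K_\p/U_\p$ and $U'=K_\p U^\p$. The module $\HH^i(K_\p,M_n)$ is the direct limit of the modules $\HH^i(\Delta,h^1(X_U))$, so it suffices to treat these.

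Suppose that a non-trivial element of $\Delta$ fixes a non-cuspidal point $(z,b)$ in the complex uniformization of $X_U$. Then $z$ is fixed by a non-central element of the indefinite quaternion algebra, so $(z,b)$ is a CM point. Removing finitely many cusps and CM points thus turns $X_U\to X_{U'}$ into an \'etale $\Delta$-covering $Y\to Y'$ defined over $F$.

Call a module \emph{small} if $\Gal_{F''}$ acts trivially on it. By (S2), the modules
\[
h^0(Y),\qquad h^2(Y'),\qquad h^1(Y)/h^1(X_U),\qquad h^1(Y')/h^1(X_{U'})
\]
are small. The $\Delta$-cohomology of a small module is small.

The Hochschild--Serre spectral sequence $\HH^a(\Delta,h^b(Y))\Rightarrow h^{a+b}(Y')$ is Galois-equivariant. For $i\le1$, the kernel of
\[
d_2\colon\HH^i(\Delta,h^1(Y))\longrightarrow\HH^{i+2}(\Delta,h^0(Y))
\]
is a subquotient of $h^{i+1}(Y')$, and the target is small. The kernel of $\HH^i(\Delta,h^1(X_U))\to\HH^i(\Delta,h^1(Y))$ is small as well. Hence $\HH^i(\Delta,h^1(X_U))$ has a filtration with at most four steps, each either small or a subquotient of $h^1(X_{U'})=J_{U'}[p^n]$. The latter module is flat at $\p$ by (S4), and Lemma \ref{separation} concludes the proof.
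\end{proof}

The whole construction rests on the next statement.

\begin{proposition}\label{key}
Every continuous cocycle $c\colon K_\p\to W$ has the form $c(k)=(k-1)\omega$ for a unique $\omega\in W$. Moreover $\|\omega\|\le C\sup_k\|c(k)\|$, with $C$ independent of $c$.
\end{proposition}

\begin{proof}
Choose $\zeta$ as in Lemma \ref{central} for the collection of Lemma \ref{geometry}, and let $e\neq0$ be its scalar on $V$. On $P_n=\Hom^{\mathrm{ct}}(H,A[p^n])$ consider the operator $Zf=f\circ\zeta$. It has three properties.
\begin{itemize}
\item It commutes with $K_\p$ and with the conjugation action of $\Gal_F$.
\item It multiplies Galois-equivariant homomorphisms by $e$.
\item It kills $\HH^0(K_\p,P_n)$ and $\HH^1(K_\p,P_n)$. Indeed, $P_n\cong M_n^{\oplus2}$ as $K_\p$-modules, and $Z$ corresponds to the action of $\zeta^*=\zeta$.
\end{itemize}
If $\omega\in W^\circ$ is fixed by $K_\p$, then $e\omega=Z\omega$ vanishes modulo every $p^n$. This proves uniqueness.

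For existence, scale $c$ so that it takes values in $W^\circ$. Since $ec=Zc$, there is $f_n\in P_n$ such that
\begin{equation}\label{primitive}
e\,c(k)\equiv(k-1)f_n\pmod{p^n}\qquad\forall\ k\in K_\p .
\end{equation}
Two solutions of \eqref{primitive} differ by an element of $\HH^0(K_\p,P_n)$, so $Zf_n$ is the same for all solutions. The Galois conjugates of $f_n$ are solutions, and so is the reduction of $f_{n+1}$. Therefore the $Zf_n$ are Galois-equivariant and compatible, and they define some $\omega'\in W^\circ$. Applying $Z$ to \eqref{primitive} gives $e^2c(k)=(k-1)\omega'$. Take $\omega=e^{-2}\omega'$ and $C=|e|_p^{-2}$.
\end{proof}

For a finite set $\Sigma$ of finite places and $k\in K_\Sigma$, write $\partial_k=\prod_{v\in\Sigma}(k_v-1)$.

\begin{corollary}\label{multi}
Let $\Sigma\subseteq\cS$, and let $c\colon K_\Sigma\to\cA_\cS\otimes W$ be continuous and a cocycle in each variable separately. Then there is a unique $\omega\in\cA_\cS\otimes W$ with $c(k)=\partial_k\omega$ for all $k\in K_\Sigma$.
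\end{corollary}

\begin{proof}
We use induction on $|\Sigma|$, the empty case being trivial. Let $\p\in\Sigma$. As $\cA_\cS\otimes W$ is a finite sum of copies of $W$, Proposition \ref{key} gives a unique function $c'$ on $K_{\Sigma\setminus\{\p\}}$ such that $c(k_\p,k')=(k_\p-1)c'(k')$. The norm bound and the uniform continuity of $c$ show that $c'$ is continuous. Since $K_\p$ commutes with the other factors, uniqueness shows that $c'$ is a cocycle in each variable. It also shows that $c(k)=\partial_k\omega$ for all $k$ if and only if $c'(k')=\partial_{k'}\omega$ for all $k'$. Now apply the induction hypothesis to $c'$.
\end{proof}

\subsection{Plectic Abel--Jacobi map}
For $\tau,\tau'\in\prod_{\p\in\cS}\big(\PP(E_\p)\setminus\PP(F_\p)\big)$ consider the continuous function
\[
\ell_{\tau',\tau}\colon\PP(F_\cS)\longrightarrow\cA_\cS,\qquad t\mapsto\bigotimes_{\p\in\cS}u_\p\Big(\frac{t_\p-\tau'_\p}{t_\p-\tau_\p}\Big).
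\]
A rational function is determined up to a constant by its divisor, and $j$ kills constants in each variable. Hence $j(\ell_{\tau',\tau})$ is additive in each of the divisors $[\tau'_\p]-[\tau_\p]$, and
\begin{equation}\label{equivariance}
k\cdot j(\ell_{\tau',\tau})=j(\ell_{k\tau',k\tau})\qquad\forall\ k\in K_\cS .
\end{equation}
It follows that the continuous map $k\mapsto j(\ell_{kz_\cS,z_\cS})$ is a cocycle in each variable, so Corollary \ref{multi} applies to it.

\begin{definition}
Let $\omega_A\in\cA_\cS\otimes W$ be the unique element such that
\begin{equation}\label{def: omega}
\partial_k\omega_A=j(\ell_{kz_\cS,z_\cS})\qquad\forall\ k\in K_\cS .
\end{equation}
For $h\in G(\A^{S,\infty})/K^S$ put
\[
\varphi_A(h)=\langle\omega_A,[h]\rangle\ \in\ \cA_\cS\otimes\HH^1({}^wE_{\mathrm{ab}},V).
\]
\end{definition}

When $\cS=\emptyset$ we have $\omega_A=\phi$, and $\varphi_A(h)$ is the Kummer class of a Heegner point.

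\begin{proof}[Proof of Theorem \ref{thmD}]
(1) By \eqref{def: j}, precomposition with $T_\fl-a_\fl(A)$ kills the image of $j$. Thus every $\partial_k$ with $k\in K_\cS$ kills $\omega_A\circ(T_\fl-a_\fl(A))$, and this vector vanishes by Corollary \ref{multi}. Now use \eqref{pairing}.

(2) Let $\p\in\cS$ and $k_\p\in\psi(T_\p)$. Then $k_\p z_\p=z_\p$, so \eqref{def: omega} gives $\partial_{k'}(k_\p-1)\omega_A=0$ for all $k'\in K_{\cS\setminus\{\p\}}$. By Corollary \ref{multi}, $k_\p\omega_A=\omega_A$. Hence $\psi(T_\cS)$ fixes $\omega_A$, and (S1) and \eqref{pairing} give
\[
\varphi_A(h)^{\rec_E(a)}=\langle\omega_A,[\psi(a)^wh]\rangle=\langle\psi(a)_\cS\,\omega_A,[\psi(a)^Sh]\rangle=\varphi_A(\psi(a)^Sh).
\]
Taking $a\in E^\times$ shows that $\varphi_A$ is well defined on $\mathrm{CM}_E$.

(3) By (2), $\varphi_A(h)$ is fixed by $\Gal({}^wE_{\mathrm{ab}}/L_h)$. Let $N$ be the absolute Galois group of ${}^wE_{\mathrm{ab}}$. Openness of the Galois image gives $V^N=0$, so restriction is an isomorphism
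\[
\HH^1(L_h,V)\overset{\sim}{\longrightarrow}\HH^1(N,V)^{\Gal({}^wE_{\mathrm{ab}}/L_h)} .
\]
Explicitly, a cocycle $c$ on $N$ with invariant class extends to the continuous cocycle $b$ determined by $\sigma c(\sigma^{-1}\nu\sigma)-c(\nu)=(\nu-1)b(\sigma)$ for all $\nu\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $h=1$ the field $L_h$ is $L_\fc$, so $\varphi_A(1)\in\cA_\cS\otimes\HH^1(L_\fc,V)$. Define
\begin{equation}\label{def: kappa}
\kappa^\chi_{A,\cS}=\sum_{a\in\cG_\fc}\chi^{-1}(a)\,\varphi_A(\psi(a)^S)=\sum_{\sigma\in\Gal(L_\fc/E)}\chi^{-1}(\sigma)\,\langle\omega_A,x_0\rangle^\sigma ,
\end{equation}
the two sums being equal by Theorem \ref{thmD}(2). The second sum lies in the $\chi$-eigenspace. It can be computed over $E^{\mathrm{ab}}$, since restriction from $L_\fc$ to $E^{\mathrm{ab}}$ is injective. There it involves only the tower, the parametrization $\phi$, and the points $z_\cS$ and $x_0$. None of these depends on $w$.
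\end{proof}

\section{Comparison with previous constructions}

\subsection{Mock plectic invariants}
Let $F=\Q$, $\cS=\{p\}$ and $w=\infty$, and write $z=z_p$. The measure $\mu_{x_0}$ is the Kummer image of the measure of Heegner points in \cite[Section 2.2]{FG3}. By \cite[Definition 2.7 and Section 2.2.5]{FG3}, the mock plectic invariant is therefore
\[
\mathcal Q^\chi_{A,\cS}=\sum_{\sigma\in\Gal(L_\fc/E)}\chi^{-1}(\sigma)\,\mathcal Q_\psi^\sigma,\qquad\text{where}\qquad
\mathcal Q_\psi=\int_{\PP(\Q_p)}u_p\Big(\frac{t-z}{t-\bar z}\Big)\,\mathrm d\mu_{x_0}(t).
\]
(In \cite{FG3} the sum is divided by $|\cG_\fc|$; we normalize it as in \eqref{def: kappa}.)

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $s=\varepsilon_p\sigma_p$, acting on the factor $\cA_p$. Let $k_0\in K_p$ be the transformation $t\mapsto z+\bar z-t$, so that $k_0z=\bar z$. For $k\in K_p$, equations \eqref{tate} and \eqref{def: omega} give
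\[
(k-1)s\omega_A=j(\ell_{k\bar z,\bar z})=j(\ell_{kk_0z,z})-j(\ell_{k_0z,z})=(k-1)k_0\omega_A .
\]
By the uniqueness in Proposition \ref{key}, $s\omega_A=k_0\omega_A$. Hence $(1-s)\omega_A=-j(\ell_{\bar z,z})=j(\ell_{z,\bar z})$. Pairing with $x_0$ and using \eqref{integral}, we get $(1-s)\langle\omega_A,x_0\rangle=\mathcal Q_\psi$. Summing over $\Gal(L_\fc/E)$ with weights $\chi^{-1}$ proves the theorem.
\end{proof}

\subsection{Plectic Heegner points}
Let $w\in\Sigma_p$. Then $B$ is totally definite and $S\subseteq\Sigma^-\cap\Sigma_p$. Let $\mathcal F$ be the space of continuous functions
\[
f\colon G(F)\backslash G(\A^\infty)/K^S\longrightarrow\cA_\cS\otimes\HH^1(E_w,V)
\]
such that $T_\fl f=a_\fl(A)f$ for all $\fl\nmid p\ff_A$. The domain is compact and the target is finite-dimensional. The group $K_S$ acts on $\mathcal F$ by right translation. We extend the notation $\ell_{\tau',\tau}$ from $\cS$ to $S$.

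\subsubsection{Review.}
We recall the definition of $\mathrm P^\chi_{A,S}$ from \cite[Section 4]{FG1}. The newform on $G$ attached to $A$ gives a family of bounded scalar measures $\nu_h$ on $\PP(F_S)$, indexed by $h\in G(\A^{S,\infty})/K^S$. The family is unique up to a scalar, which is matched with $\phi$ by requiring
\begin{equation}\label{mumford}
\mu_{[k'h]}(\cU)-\mu_{[kh]}(\cU)=\int_{\cU\times\PP(F_w)}u_w\Big(\frac{t_w-k'z_w}{t_w-kz_w}\Big)\,\mathrm d\nu_h(t)
\end{equation}
for $k,k'\in K_w$ and compact open $\cU\subseteq\PP(F_\cS)$. For $\cU=g\cU_\circ$, this is the classical expression of the parametrization $\phi$ of the Mumford curve $X_I$ as a multiplicative integral (see \cite{BD98}, \cite{Mok}, \cite[Section 3.2]{FG2}). The general case follows by additivity.

For $v\in S$, Breuil's extension $\mathfrak E_v$ is a $\Z_p[G_v]$-module containing the continuous Steinberg representation with values in the $p$-adic completion of $E_v^\times$. It has elements $\Phi_\tau$, for $\tau\in\PP(E_v)\setminus\PP(F_v)$, such that
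\[
k\Phi_\tau=\Phi_{k\tau}\quad(k\in K_v),\qquad \Phi_{\tau'}-\Phi_\tau=\Big(t\mapsto\frac{t-\tau'}{t-\tau}\Big).
\]
In \cite[Theorem 4.10]{FG1}, integration against $\nu_h$ followed by Tate's uniformization is extended to a $\Z_p$-linear map $\widehat c(h)$ from $\bigotimes_{v\in S}\mathfrak E_v$ to a lattice in $\cA_\cS\otimes\cA_w$. The family $\widehat c$ is $G(F)$-invariant and has the Hecke eigenvalues of $A$. Put
\[
f^{\mathrm{pl}}(g)=\widehat c(g^S)\big(g_S\cdot\otimes_{v\in S}\Phi_{z_v}\big)\qquad(g\in G(\A^\infty)).
\]
The cap product of \cite[Definition 4.11]{FG1} is then the finite sum
\begin{equation}\label{def: P}
\mathrm P^\chi_{A,S}=\sum_{a\in\cG_\fc}\chi^{-1}(a)\,f^{\mathrm{pl}}(\psi(a)^S).
\end{equation}

We need two consequences of this definition. First, $\Phi_{kz_v}-\Phi_{z_v}$ is divisible by any given power of $p$ when $k$ is close to $1$. So $f^{\mathrm{pl}}$ is continuous and belongs to $\mathcal F$. Second,
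\begin{equation}\label{differences}
(\partial_kf^{\mathrm{pl}})(gh)=\int_{\PP(F_S)}\ell_{gkz_S,\,gz_S}\,\mathrm d\nu_h\qquad\forall\ g,k\in K_S,\ h\in G(\A^{S,\infty}).
\end{equation}

\subsubsection{Uniqueness.}
We recall a standard fact. Let $v\in\Sigma_p$, and consider a cuspidal Hilbert eigenform of parallel weight two and trivial central character that is unramified at $v$. Then there is a two-dimensional $p$-adic representation $\rho$ of $\Gal_F$ such that $\tr\rho(\mathrm{Frob}_\fl)$ is the $T_\fl$-eigenvalue for all $\fl$ prime to $p$ and to the level \cite{Ta}. It is crystalline at $v$ with Hodge--Tate weights $0$ and $1$ \cite{Sk}, so it comes from a $p$-divisible group over $\OO_v$ \cite[Corollary 2.2.6]{Ki}.

\begin{lemma}\label{definite}
For every $v\in S$ we have $\mathcal F^{K_v}=0$.
\end{lemma}

\begin{proof}
Taking coordinates and scaling, it suffices to show that a $K_v$-invariant continuous eigenfunction $f$ with values in $\Z_p$ vanishes. By Lemma \ref{separation}, some $\lambda\in\Lambda$ kills all finite modules flat at $v$ and acts on $V$ as a scalar $d\neq0$.

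Fix $n$. The function $f$ modulo $p^n$ is invariant under $K^SK_vU$ for some open subgroup $U\subseteq K_{S\setminus\{v\}}$. So it lies in $M/p^nM$, where $M$ is the finite free module of $\Z_p$-valued functions on $G(F)\backslash G(\A^\infty)/K^SK_vU$.

After a finite extension of $\Q_p$, the space $M[1/p]$ has a basis of eigenvectors for the $T_\fl$, $\fl\nmid p\ff_A$. Their eigenvalues are of the form $\tr\rho_i(\mathrm{Frob}_\fl)$, where each $\rho_i$ comes from a $p$-divisible group over $\OO_v$. For cuspidal eigenvectors this follows from the Jacquet--Langlands correspondence and the fact just recalled. For the others, $\rho_i=\eta\oplus\eta\chi_{\mathrm{cyc}}$ with $\eta^2=1$ and $\eta$ unramified at $v$. In particular $\rho_i(\lambda)=0$ for all $i$.

For $\xi\in\Lambda$ let $T(\xi)$ be the diagonal operator with entries $\tr\rho_i(\xi)$. We claim that $T(\xi)$ preserves $M$ and that
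\[
T(\xi)f=\tr(\xi\mid V)\,f\qquad\text{in }M/p^nM .
\]
This holds for $\xi=\mathrm{Frob}_\fl$, where $T(\xi)=T_\fl$. It extends to all $\xi$ by linearity, continuity and Chebotarev's theorem. Taking $\xi=\lambda$ gives $2df\equiv0\pmod{p^n}$. As $n$ is arbitrary, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Using the pairing over $E_w$, put $f^{\mathrm{loc}}(g)=\langle\omega_A,[g]\rangle$ for $g\in G(\A^\infty)$. This function is continuous by (S1) and Section \ref{sec: homology}. It is a Hecke eigenfunction by the proof of Theorem \ref{thmD}(1). So $f^{\mathrm{loc}}\in\mathcal F$, and $f^{\mathrm{loc}}(h)=\mathrm{loc}_w\varphi_A(h)$ for $h\in G(\A^{S,\infty})$.

Let $g,k\in K_S$. By \eqref{def: omega} and \eqref{equivariance}, we have $g_\cS\partial_{k_\cS}\omega_A=j(\ell)$ with $\ell=\ell_{g_\cS k_\cS z_\cS,\,g_\cS z_\cS}$. Equations \eqref{pairing}, \eqref{integral} and \eqref{mumford} then give
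\[
(\partial_kf^{\mathrm{loc}})(gh)=\int_{\PP(F_\cS)}\ell\ \mathrm d\big(\mu_{[g_wk_wh]}-\mu_{[g_wh]}\big)=\int_{\PP(F_S)}\ell_{gkz_S,\,gz_S}\,\mathrm d\nu_h .
\]
Weak approximation gives $G(\A^\infty)=G(F)\cdot K_S\cdot G(\A^{S,\infty})$. Comparing with \eqref{differences}, we conclude that
\[
\prod_{v\in S}(k_v-1)\cdot(f^{\mathrm{loc}}-f^{\mathrm{pl}})=0\qquad\forall\ k\in K_S .
\]
Lemma \ref{definite} removes the factors $k_v-1$ one at a time, so $f^{\mathrm{loc}}=f^{\mathrm{pl}}$. In particular $f^{\mathrm{loc}}$ takes values in $\cA_\cS\otimes\HH^1_f(E_w,V)$. The theorem now follows from \eqref{def: kappa} and \eqref{def: P}.
\end{proof}

\subsection{Fornea's classes}\label{sec: same}
Nothing above depends on this section. We assume the standing hypothesis of \cite{Fo} on $A[p]$, and begin by recalling the definition in \cite[Section 4.2]{Fo}.

Let $U_m\subset U_m^\circ\subset K_\cS$ be the subgroups of elements that are upper unipotent, respectively upper triangular, modulo $\prod_{\p\in\cS}\p^m$. Put
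\[
\mathcal X=\varprojlim_mK_\cS/U_m,\qquad \mathbf T=\varprojlim_n\varinjlim_mJ_{U_m}[p^n]_{\overline\varrho}\,.
\]
Here the direct limit uses pull-backs, and the subscript denotes localization at the maximal ideal of the Hecke algebra attached to $A$. The group $D=\prod_{\p\in\cS}\OO_\p^\times$ of diamond operators acts on both $\mathcal X$ and $\mathbf T$. In \cite[Section 2.3]{Fo}, the module $\mathbf T^D$ is identified with $T_p(J_I)_{\overline\varrho}$. Composing with $\phi$ gives $\mathrm{pr}\colon\mathbf T^D\to T_pA$. At level $U_m^\circ$ this map is $\varepsilon(\eta^{m-1})\,\eta^{m-1}\phi$, where $\eta=(\mathrm{diag}(1,\varpi_\p))_{\p\in\cS}$ for uniformizers $\varpi_\p$.

Let $x=[h]$. Fornea integrates the function
\[
\beta\colon\mathcal X\to\cA_\cS,\qquad
\gamma=\begin{pmatrix}a&*\\c&*\end{pmatrix}\mapsto\bigotimes_{\p\in\cS}\frac12\,u_\p\Big(\frac{(a_\p-z_\p c_\p)^2}{\det\gamma_\p}\Big)
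\]
against the measure sending $\xi U_m$ to the point $x\xi$ of $X_{U_m}$, moved into $J_{U_m}$ by a Hecke operator. The integral becomes $D$-invariant after localization at the prime ideal $\mathcal P$ of the Hecke algebra attached to $A$. Its Kummer class then descends to $\mathbf T^D$, and its image under $\mathrm{pr}$ is the value of Fornea's map at $[z_S,h]$.

\begin{proposition}\label{same class}
The map $\varphi_A$ and the class $\kappa^\chi_{A,\cS}$ coincide with those of \cite{Fo}.
\end{proposition}

\begin{proof}
Carry out the same integration on Tate modules. For a continuous function $f$ on $\mathcal X$, this gives a Galois-equivariant map $\Theta_f$ from $H$ to $\mathbf T$ (tensored with the coefficients of $f$). It is determined by the rule that $\Theta_{\one_{\xi U_m}}(y)$ is the image of $y\xi$ at level $U_m$. The assignment $f\mapsto\Theta_f$ commutes with $K_\cS$ and with $D$. By functoriality, the Kummer class of Fornea's integral is the image under $\Theta_\beta$ of the Kummer class of $x$ used in Section \ref{sec: homology}.

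By Lemmas \ref{separation} and \ref{central}, choose $\zeta$ killing every finite module that is flat at some $\p\in\cS$, and let $e\neq0$ be its scalar on $V$. Call $f$ \emph{degenerate} if it is independent of some variable $\gamma_\p$. In that case $\Theta_f$ factors modulo $p^n$ through $J_U[p^n]$ with $U\supseteq K_\p$, so $\zeta\Theta_f=0$ by (S4).

An element of $\OO_\p^\times\subset D$ changes $\beta$ by a degenerate function. Hence $\zeta\Theta_\beta$ takes values in $\cA_\cS\otimes\mathbf T^D$. Since $\zeta$ acts through an element of the Hecke algebra outside $\mathcal P$, Fornea's map sends $[z_S,h]$ to $\langle\omega',x\rangle$, where
\[
\omega'=e^{-1}\,\mathrm{pr}\circ\zeta\Theta_\beta\ \in\ \cA_\cS\otimes W .
\]

If $f$ is a function of $t=a/c\in\PP(F_\cS)$, then $\mathrm{pr}\circ\Theta_f=j(f)$. Indeed, the subset $\xi U_m^\circ$ of $\mathcal X$ is the preimage of $\xi\eta^{m-1}\cU_\circ$, and for its characteristic function the equality is \eqref{def: j}. Finally, $\partial_k\beta$ differs from $\ell_{kz_\cS,z_\cS}(a/c)$ by a sum of degenerate functions. Thus $\omega'$ satisfies \eqref{def: omega}, and $\omega'=\omega_A$. So the two Abel--Jacobi maps agree, and both classes are given by the first sum in \eqref{def: kappa}.
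\end{proof}

\end{document}
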